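# The average-radius list size of random linear codes is logarithmic in the field size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random $\mathbb F_q$-linear code of rate $1-h_q(p)-\varepsilon$ is average-radius list-decodable from radius $p$ with list size $C_{p,q}/\varepsilon$. For fixed $p$ and growing $q$, the optimal $C_{p,q}$ was known only to lie between a constant and $O(q/\log q)$. We show that it equals $(p^2/h_2(p)+o(1))\log_2 q$. We also show that $C_{p,q}\le O((\log q)^{18})\,h_q(p)/(1-p)$ for all $p$ and $q$. This is optimal up to the logarithmic factor for every $p\le 1-2/q$.

## 1. Introduction

A code $\mathcal C\subseteq\mathbb F_q^n$ is *$(p,L)$-average-radius list-decodable* if any $L+1$ distinct codewords have average distance more than $pn$ from every $y\in\mathbb F_q^n$. Throughout, $0<p<1-1/q$, and $\mathcal C$ is a uniformly random subspace of dimension $\lfloor Rn\rfloor$, where $R=1-h_q(p)-\varepsilon>0$. We let $n\to\infty$ with all other parameters fixed.

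### Previous results

Guruswami, Li and Singhal [GLS] proved that $L=C_{p,q}/\varepsilon$ suffices. They asked how small the constant can be, for both average-radius and ordinary list decoding. It is at least $h_q(p)$, with equality for $q=2$ [GLM+].

For general $q$, the best bounds are due to Yuan and Zhu [YZ]. Using the polynomial method of Kumar and Mon [KM], they proved that, with probability $1-e^{-\Omega(n)}$, one can take
$$L\le \frac{q-1}{\ln q}\cdot\frac{h_q(p)+\varepsilon}{\varepsilon}.\tag{1}$$
They also proved that, for each integer $s\ge1$, the coefficient of $1/\varepsilon$ is at least
$$p\,h_q'(p)+p^s\bigl(1+(s-1)(1-1/q)h_q'(p)\bigr).\tag{2}$$
These bounds have the same order when $p=1-c/q$ with $c>1$ fixed. For fixed $p$, however, (2) stays bounded as $q\to\infty$, while (1) grows like $q/\ln q$.

For ordinary list decoding, the list size is $h_q(p)/\varepsilon+O_{p,q}(1)$ [YZ, S], and it is $O(q(h_q(p)/\varepsilon+1))$ uniformly [KM]. Large-alphabet bounds such as [AGG+] need $q$ at least exponential in $1/\varepsilon$, so they do not apply as $\varepsilon\to0$.

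### New results

Let $H(x)=-x\ln x-(1-x)\ln(1-x)$ and $c_p=p^2/H(p)$.

**Theorem 1.** Fix $p\in(0,1)$, and let $q\ge q_0(p)$ be a prime power.

**(a)** For every $\varepsilon$, with probability $1-e^{-\Omega(n)}$, $\mathcal C$ is $(p,L)$-average-radius list-decodable with
$$L=\frac{c_p\ln q+O_p((\ln q)^{3/4})}{\varepsilon}+O_p(\ln q).$$

**(b)** For every $\varepsilon\le p/(2q)$, with probability $1-o(1)$, $\mathcal C$ requires average-radius list size at least $(c_p\ln q-O_p(1))/\varepsilon$.

**(c)** For some $\varepsilon=(1+O_p(1/\ln q))\,p/q$, the lower bound in (b) holds even for ordinary list decoding.

Thus the optimal constant is $(c_p+o(1))\ln q$. Part (a) improves the dependence on $q$ in (1) exponentially, and part (b) improves (2) by an unbounded factor. Part (c) rules out an absolute constant for ordinary list decoding when the bound must hold for all $\varepsilon$.

**Theorem 2.** There is an absolute constant $C$ such that, for all $q,p,\varepsilon$, with probability $1-e^{-\Omega(n)}$, $\mathcal C$ is $(p,L)$-average-radius list-decodable with
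$$L\le \frac{C(\ln q)^{18}}{1-p}\cdot\frac{h_q(p)+\varepsilon}{\varepsilon}.$$

For $p\le1-2/q$, the coefficient of $1/\varepsilon$ must be $\Omega\bigl(h_q(p)/((1-p)\ln q)\bigr)$. This follows from [GLM+] when $p\le1/2$, and from (2) with $s=\lceil1/(1-p)\rceil$ otherwise. So Theorem 2 is tight up to a power of $\ln q$ in this range. For small $q$, and for $1-p$ within a polylogarithmic factor of $1/q$, we do not improve on (1).

**Idea of the proof.** We bound the total amount by which codewords can be closer to a center than the Gilbert–Varshamov distance $\delta$. An affine line of codewords contributes at most $\delta$. It uses entropy about $H(\delta)$ out of a budget of about $\delta\ln q$. We show that mutually skew lines can use up this budget, and that all other structures contribute only lower-order terms.

## 2. Configurations

Put $\lambda=\ln q$ and $\varphi(x)=\lambda h_q(x)=H(x)+x\ln(q-1)$. Fix $\delta>0$, put $a=1-\delta$, and assume throughout that $qa\ge100$. Define
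$$h=\varphi(\delta),\quad \beta=\varphi'(\delta)=\ln\frac{(q-1)a}{\delta},\quad \kappa=\ln\frac{q-1}{q\delta},\quad \ell(s)=\beta s-\kappa,\quad \rho=\ell(a)=\lambda-h.$$
Direct calculation and the concavity of $\varphi$ give
$$\ell(1)=\ln(qa),\qquad 0.98\ln(1/\delta)\le\kappa\le\ln(1/\delta),\qquad \rho\le a\lambda,\qquad h\ge\delta\beta,\qquad h\ge\delta\lambda.$$
Let $\mu$ be the distribution on $\mathbb F_q$ with $\mu(0)=a$ and $\mu(x)=\delta/(q-1)$ for $x\neq0$. Then $\ln(q\mu(x))=\ell(\mathbf 1_{x=0})$.

We use the fact that entropy is at most cross-entropy, and the Gibbs variational inequality
$$\mathbb E_\nu\Psi\le \mathrm{KL}(\nu\|\nu')+\ln\mathbb E_{\nu'}e^{\Psi}.\tag{3}$$

A *configuration* consists of a finite-dimensional $\mathbb F_q$-space $W$, a linear hyperplane $V$, a coset $\mathcal A\ne V$ of $V$, and a random linear functional $X:W\to\mathbb F_q$. Elements of $\mathcal A$ are *points*, and *lines* are affine lines in $\mathcal A$. Distinct points are never proportional. The *rank* of a set is the dimension of its linear span.

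For a subspace $F$, let $\mathrm{Ent}(F)$ be the entropy of $X|_F$ in nats, and put
$$\psi(F)=h\dim F-\mathrm{Ent}(F).$$
The configuration is *$\delta$-spread* if $\psi(U)\le0$ for all subspaces $U\subseteq V$.

The *weight* of a vector $v$ is $\mathrm{wt}(v)=\Pr[X(v)\ne0]$, and its *deficit* is $\mathrm{def}(v)=\delta-\mathrm{wt}(v)$. Note that
$$\mathbb E[-\ln\mu(X(v))]=h-\beta\,\mathrm{def}(v).\tag{4}$$
For a set $P$ of points, put
$$\mathrm{def}(P)=\sum_{v\in P}\mathrm{def}(v),\qquad Z(P)=\Pr[X(v)=0\text{ for some }v\in P].$$
Let $\Lambda$ be the set of points of positive deficit. Let $K(\delta)$ be the supremum of $\mathrm{def}(\Lambda)$ over all $\delta$-spread configurations.

**Lemma 3.** Suppose that $p<\delta$, $h_q(\delta)<1-R$ and $L+1>K(\delta)/(\delta-p)$. Then $\mathcal C$ is $(p,L)$-average-radius list-decodable with probability $1-e^{-\Omega(n)}$.

*Proof.* We count types, as in [MRR+]. At most $(n+1)^{q^k}e^{nkh}$ matrices in $\mathbb F_q^{n\times k}$ have empirical row entropy below $kh$. The columns of a given rank-$k$ matrix lie in $\mathcal C$ with probability at most $q^{-(1-R)nk}$. So, with probability $1-e^{-\Omega(n)}$, any $k\le L$ independent codewords have empirical row entropy at least $kh$.

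Given distinct codewords $c_0,\dots,c_L$ and a center $y$, let $V=\mathrm{span}\{c_j-c_0\}$, $W=V\times\mathbb F_q$ and $\mathcal A=V\times\{1\}$. Let $X(c,\alpha)=(\alpha(y-c_0)-c)_i$ for a uniformly random coordinate $i$. This configuration is $\delta$-spread. The weight of $(c_j-c_0,1)$ is the relative distance from $c_j$ to $y$. Average distance at most $pn$ would therefore give $(L+1)(\delta-p)\le K(\delta)$. ∎

Until Section 6 we work in a fixed $\delta$-spread configuration with $\Lambda\neq\emptyset$.

**Lemma 4.**

**(a)** $\psi(F)\le h$ for every subspace $F$.

**(b)** If $v\notin G$, then $\psi(G+\langle v\rangle)-\psi(G)\ge h-\varphi(\mathrm{wt}(v))\ge\beta\,\mathrm{def}(v)$. Consequently, nonzero vectors of $V$ have weight at least $\delta$, and linearly independent sets have total deficit at most $h/\beta$.

**(c)** Let $P$ be a set of at least two points on a line, and let $z$ be the probability that $X$ vanishes on the whole line. Then $z\le a$ and
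$$\mathrm{def}(P)+(|P|-1)(a-z)=Z(P)-a\le\delta.$$

**(d)** Let $t_0$ be the least weight of a nonzero vector of $W$. If $G$ is a hyperplane of $F$ and $F\setminus G$ contains two points of $\Lambda$, then $\psi(F)-\psi(G)\ge\kappa t_0/2$.

*Proof.* (a) We have $\mathrm{Ent}(F)\ge\mathrm{Ent}(F\cap V)\ge h(\dim F-1)$.

(b) The entropy of $X(v)$ is at most $\varphi(\mathrm{wt}(v))$, and $\varphi$ is concave. The consequences follow from spreadness and (a).

(c) If $X$ vanishes at two points of the line, it vanishes on the whole line and on its direction vector, which lies in $V$. Hence $z\le a$, and the expected number of zeros in $P$ is $Z(P)+(|P|-1)z$.

(d) Write the two points as $v$ and $\alpha v+u$, with $\alpha\ne0$ and $0\ne u\in G$. Given $X|_G$, predict $X(v)$ by the distribution proportional to $\sqrt{\mu(x)\mu(\alpha x+X(u))}$. Its normalizing sum is $1$ if $X(u)=0$. Otherwise the sum is at most
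$$\delta+2\sqrt{a\delta/(q-1)}\le\delta+0.3a\sqrt\delta\le\sqrt\delta\le e^{-\kappa/2}.$$
By (4), the cross-entropy is at most $h-\kappa\,\mathrm{wt}(u)/2$. This bounds $\mathrm{Ent}(F)-\mathrm{Ent}(G)$. ∎

## 3. Two tools

### Peeling off dense sets

Let $f$ be positive and nondecreasing on $\{2,3,\dots\}$, and let $A$ satisfy $k/A\le f(k)\le k$ for all $k\geq2$. The *density* of a set $P$ of at least two points is $|P|/f(\mathrm{rank}\,P)$. Call $P$ *balanced* if no subset has larger density. In that case, each subspace of dimension $k\ge2$ contains at most $|P|f(k)/f(\mathrm{rank}\,P)$ points of $P$.

Fix $\Gamma\subseteq\Lambda$. For $0<\Delta<\delta$, let $\Gamma_\Delta=\{v\in\Gamma:\mathrm{def}(v)\ge\Delta\}$. By Lemma 4(b), some point $v_0$ has weight $t_0$.

*Peeling at level $\Delta$* starts from $G_0=\langle v_0\rangle$. While $\Gamma_\Delta\setminus G_{i-1}$ has a subset of density greater than $A$, choose a subset $P_i$ of maximum density $A_i$, and put $G_i=G_{i-1}+\mathrm{span}\,P_i$. Each $P_i$ is balanced. Write
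$$N_i=|P_i|,\qquad r_i=\mathrm{rank}\,P_i,\qquad \gamma_i=\psi(G_i)-\psi(G_{i-1}).$$
We divide step $i$ into at most $r_i$ *substeps*, each adjoining one point of $P_i$ outside the current space. No substep decreases $\psi$, by Lemma 4(b). Some substep absorbs at least $N_i/r_i>1$ points of $P_i$.

**Lemma 5.** At each level $\Delta$, we have $\gamma_i\ge0$ and $\sum_i\gamma_i\le h$, and there are at most $2\ln(eq/\Delta)/\kappa$ steps. Moreover,
$$\mathrm{def}(\Gamma)\le\frac{(A+1)h}{\beta}+8\int_0^\delta\sum_i\frac{N_ir_i}{f(r_i)}\,d\Delta.\tag{5}$$

*Proof.* By Lemma 4(a,b), $\sum_i\gamma_i\le\varphi(t_0)\le h$. If there is at least one step, then $\Gamma_\Delta$ contains some $v\ne v_0$. From $\delta\le\mathrm{wt}(v-v_0)\le\delta-\Delta+t_0$ we get $t_0\ge\Delta$. Lemma 4(d) gives $\gamma_i\ge\kappa t_0/2$. Since $\varphi(t_0)\le t_0\ln(eq/t_0)$, the bound on the number of steps follows.

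At most $A\,\mathrm{rank}\,\Gamma_\Delta$ points of $\Gamma_\Delta$ remain outside the final space. To count the absorbed points, note that the $A_i$ are nonincreasing. For a power of two $\alpha$, consider the points of $\Gamma_\Delta$ absorbed during the steps with $\alpha/2<A_i\le\alpha$. They were all available at the first such step, so their number is at most $\alpha$ times their rank. That rank is at most $1+\sum_{A_i>\alpha/2}r_i\le2\sum_{A_i>\alpha/2}r_i$. Summing over $\alpha$ gives
$$|\Gamma_\Delta|\le1+A\,\mathrm{rank}\,\Gamma_\Delta+8\sum_iA_ir_i.$$

Now integrate over $\Delta$. As in [GLS], choose a basis of $\Gamma$ greedily, in order of decreasing deficit. Its total deficit equals $\int_0^\delta\mathrm{rank}\,\Gamma_\Delta\,d\Delta$ and is at most $h/\beta$. Finally, $\delta\le h/\beta$. ∎

### Dense sets that are not lines

The next lemma is the main inequality. We condition on $j$ zeros, apply a generalized Hölder inequality in the style of Finner [F], and average over the choice of zeros. Related Brascamp–Lieb inequalities were applied to list recovery in [BCDZ].

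**Lemma 6.** Let $P\subseteq\Lambda$ have $N$ points and rank $r\ge3$. Let $2\le j\le r$ be an integer, and let $0<b\le1$ and $0<\sigma\le1$. Assume:

1. Each subspace of dimension $k\in[j,r]$ contains at most $N\frac{k-j+b}{r-j+b}$ points of $P$.
2. Each subspace of dimension $j-1$ contains at most $\sigma N/2$ points of $P$.
3. $a^{j-2}(2/\sigma)^j\le e^{(j-1-b)\beta(1-\sigma)}$.

Let $s$ be the random fraction of $P$ on which $X$ vanishes. Then
$$\frac{\mathrm{def}(P)}N+\frac{\kappa}{3\beta}\Pr[s<\sigma]\le\mathbb E[s\,\mathbf 1_{s<\sigma}].\tag{6}$$
In particular, $\sigma>\kappa/(3\beta)$.

*Proof.* Put $F=\mathrm{span}\,P$, $d=r-1$ and $m=r-j+b$. For a functional $\chi$ on $F$, let $s(\chi)$ be its fraction of zeros on $P$.

Fix an independent set $I\subseteq P$ of size $j$. Let $\mathrm{rk}_I$ be the rank function of the matroid of $P$ modulo $\mathrm{span}\,I$. Edmonds' theorem [E] says that the largest total mass of a vector $w$ in its independence polytope, subject to $w_v\le m/N$ for all $v$, is
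$$\min_{S\subseteq P}\Bigl(\mathrm{rk}_I(S)+\tfrac mN|P\setminus S|\Bigr).$$
By assumption 1, this is at least $m-b=r-j$, the rank of the matroid. So there is a random basis $J$ of this matroid with $\Pr[v\in J]\le m/N$ for every $v$. The unused mass is $b$, and hence
$$m\,\ell(s(\chi))\le b\ln(qa)+\mathbb E_J\sum_{v\in J}\ln\bigl(q\mu(\chi(v))\bigr).$$
A functional vanishing on $I$ is specified freely by its values on $J$. By convexity of the exponential,
$$\sum_{\chi|_I=0}e^{m\ell(s(\chi))}\le(qa)^bq^{r-j}.$$
Since $d-m=j-1-b$ and $\ell(s)=\ln(qa)-\beta(1-s)$, this can be written as
$$q^{-d}\sum_{\chi|_I=0}e^{d\ell(s(\chi))}\,e^{(j-1-b)\beta(1-s(\chi))}\le a^{j-1}.\tag{7}$$

Now choose $I$ randomly, taking each point uniformly among the points of $P$ outside the span of the earlier ones. Put $u=\sigma/2$. If $s(\chi)\ge\sigma$, assumption 2 gives
$$\Pr_I[\chi|_I=0]\ge\Bigl(\frac{s(\chi)-u}{1-u}\Bigr)^j.$$
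The function
$$\Phi(x)=a^{j-1}e^{-(j-1-b)\beta(1-x)}\Bigl(\frac{1-u}{x-u}\Bigr)^j$$
is log-convex on $[\sigma,1]$. We have $\Phi(1)\le a$, and $\Phi(\sigma)\le a$ by assumption 3. So $\Phi\le a$ on this interval, and averaging (7) over $I$ yields
$$q^{-d}\sum_{s(\chi)\ge\sigma}e^{d\ell(s(\chi))}\le a.\tag{8}$$

For a functional $\eta$ on the $d$-dimensional space $F\cap V$, define
$$e^{\Psi(\eta)}=\delta+\sum_{\chi\text{ extends }\eta,\ s(\chi)\ge\sigma}e^{d\ell(s(\chi))}.$$
By (8), the uniform average of $e^\Psi$ is at most $1$. So (3) and spreadness give
$$\mathbb E\bigl[d\,\ell(s)\mathbf 1_{s\ge\sigma}+(\ln\delta)\mathbf 1_{s<\sigma}\bigr]\le\mathbb E\,\Psi(X|_{F\cap V})\le d\lambda-\mathrm{Ent}(F\cap V)\le d\rho.$$
On the other hand, $\mathbb E\,\ell(s)=\rho+\beta\,\mathrm{def}(P)/N$. Subtracting,
$$\frac{\beta\,\mathrm{def}(P)}N\le\mathbb E\Bigl[\Bigl(\beta s-\kappa+\frac{\ln(1/\delta)}d\Bigr)\mathbf 1_{s<\sigma}\Bigr].$$
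As $d\ge2$, we have $\kappa-\ln(1/\delta)/d\ge\kappa/3$, which proves (6). The last assertion follows because $\mathrm{def}(P)>0$. ∎

## 4. The sharp upper bound

In this section $p$ is fixed, $\delta\in[p,(1+p)/2]$, and $q$ is large. Implied constants depend only on $p$, and $o(1)$ refers to $q\to\infty$. Thus
$$\beta=\lambda+O(1),\qquad \kappa=\Theta(1),\qquad h=\delta\lambda+H(\delta)-O(1/q).$$

**Proposition 7.** $K(\delta)\le\delta^2\lambda/H(\delta)+O(\lambda^{3/4})$.

Use $f(k)=k-3/2$ and $A=\lambda^{3/4}$. Call a line *rich* if it contains at least $\lambda^7+1$ points of $\Lambda$.

### Step 1: balanced sets

Let $P\subseteq\Lambda$ be balanced, with $N$ points and rank at least $3$. A pair of points has density $4$, so $N\ge6$. Assumptions 1 and 2 of Lemma 6 hold with $j=2$, $b=1/2$ and any $\sigma\ge2/N$.

If $N>6\beta/\kappa$, then $\sigma=\kappa/(3\beta)$ satisfies all three assumptions, contradicting the lemma. Hence
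$$N\le6\beta/\kappa=O(\lambda).\tag{9}$$
It follows that $\sigma=2/N$ satisfies assumption 3. With this choice, (6) shows that the probability $z_1$ of exactly one zero in $P$ is at least $\mathrm{def}(P)$. Therefore
$$Z(P)\ge\mathbb Es+z_1(1-1/N)\ge a+\mathrm{def}(P).$$
The inequality $Z(P)\ge a+\mathrm{def}(P)$ also holds in rank $2$, by Lemma 4(c).

Any set $Q$ of at least two points has a balanced subset of size at least $|Q|/(2\,\mathrm{rank}\,Q)$, namely a densest subset. So every nonempty $Q\subseteq\Lambda$ whose deficits are all at least $\Delta$ satisfies
$$Z(Q)\ge a+\frac{\Delta|Q|}{2\,\mathrm{rank}\,Q}.\tag{10}$$
For a single point this is immediate.

### Step 2: points on no rich line

Let $\Gamma$ be the set of points of $\Lambda$ on no rich line, and peel at level $\Delta$. By (9), each step has $N_i\le2\lambda^7$. Also, either $r_i=2$ or $r_i\le4N_i/A=O(\lambda^{1/4})$.

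Take a substep $G\subset F$ of step $i$ that absorbs a set $Q\subseteq P_i$ of at least $N_i/r_i$ points. Given $X|_G$, we can specify $X|_F$ by naming a zero in $Q$, or by saying that there is none and giving one field element. Thus
$$\mathrm{Ent}(F)-\mathrm{Ent}(G)\le\ln(N_i+1)+\lambda(1-Z(Q)).$$
By (10) and $h\ge\delta\lambda$,
$$\gamma_i\ge\frac{\lambda\Delta N_i}{2r_i^2}-O(\ln\lambda).$$

For $\Delta\ge\lambda^{-8}$, Lemma 5 gives $O(\lambda)$ steps and $\sum_i\gamma_i\le\lambda$. Hence $\sum_iN_i=O(\lambda^{1/2}\ln\lambda/\Delta)$. For smaller $\Delta$, the bound on the number of steps gives $\sum_iN_i=O(\lambda^7\ln(eq/\Delta))$. Substituting in (5),
$$\mathrm{def}(\Gamma)=O(\lambda^{3/4}+\lambda^{1/2}\ln^2\lambda+1)=O(\lambda^{3/4}).$$

### Step 3: directions of rich lines

By Lemma 4(c), $X$ vanishes on a given rich line with probability at least $a-\lambda^{-7}$. Its direction vector therefore has weight at most $\delta+\lambda^{-7}$.

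Let $x_1,\dots,x_k\in V$ be linearly independent. By (4) and spreadness, the divergence of the law of $(X(x_i))_i$ from $\mu^k$ is at most $\beta\sum_i(\mathrm{wt}(x_i)-\delta)$. By Pinsker's inequality, the total variation distance between these laws is at most
$$\Bigl(\beta\sum_i(\mathrm{wt}(x_i)-\delta)\Bigr)^{1/2}.\tag{11}$$

Distinct rich lines are not parallel. Otherwise $X$ would vanish on both with probability at least $a-2\lambda^{-7}$, since each event implies $X(x)=0$ for their common direction $x$. Then $x$ and a vector joining the two lines would vanish together with probability at least $a-2\lambda^{-7}$. By (11), this probability is $a^2+o(1)$, a contradiction.

Under $\mu^k$, a linear form with at least two nonzero coefficients vanishes with probability at most $\sum_x\mu(x)^2=a^2+o(1)$. We conclude:

> (∗) If a family of rich lines has independent directions for which (11) is $o(1)$, then no other rich line has its direction in their span.

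In particular, any $O(\lambda)$ rich lines have independent directions, and for them (11) is $O(\lambda^{-5/2})$.

### Step 4: rich lines that meet

If two rich lines meet at $w$, then $\Pr[X(w)=0]\ge2a-a^2-o(1)$. So $\mathrm{def}(w)\ge a\delta/2$. These crossing points have rank $O(1)$ by Lemma 4(b), and so there are $O(1)$ of them by (10).

Fix a crossing point $w$ and let $t=\mathrm{wt}(w)$. Consider a rich line through $w$, with direction $x$ and vanishing probability $z$. By Lemma 4(c), its other points in $\Lambda$ have total deficit at most $t$, and $a-z\le t\lambda^{-7}$. In particular, $\mathrm{wt}(x)\le\delta+t\lambda^{-7}$.

Predict $X(x)$ by $\mu$ when $X(w)=0$, and by the uniform distribution otherwise. The cross-entropy is
$$\lambda-\beta z+\kappa(1-t)=h+\beta(a-z)-\kappa t\le h-\kappa t/2.$$
Take a maximal family of rich lines through $w$ with independent directions, and let $k$ be its size. Revealing whether $X(w)=0$ costs entropy at most $\ln2$. So spreadness gives $kh\le\ln2+k(h-\kappa t/2)$, and hence $kt=O(1)$.

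For this family (11) is $o(1)$, so by (∗) it contains every rich line through $w$. The points of $\Lambda$ on these lines have total deficit at most $\delta+kt=O(1)$. Summing over $w$, the rich lines that meet another rich line contribute $O(1)$.

### Step 5: disjoint rich lines

Take any $m\le2\delta\lambda/H(\delta)$ pairwise disjoint rich lines $y_i+\mathbb F_qx_i$. We show that
$$m\le\delta\lambda/H(\delta)+O(1).\tag{12}$$
For large $q$, this then bounds the size of every family of disjoint rich lines.

Let $D=\mathrm{span}\{x_i\}$, which has dimension $m$. We first check that the $y_i$ are distinct modulo $D$. Suppose $y_i-y_j=\sum_kc_kx_k$ with $i\neq j$. The event
$$X(x_i)=X(x_j)=0,\qquad \sum_kc_kX(x_k)\ne0$$
then has probability at most $2\lambda^{-7}$. If $c_k\ne0$ for some $k\notin\{i,j\}$, then (11) shows that it has probability at least $a^2\delta-o(1)$. So only $c_i$ and $c_j$ can be nonzero. This means that the two lines meet, a contradiction.

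Since $D\subseteq V$, the images of the $y_i$ in $W/D$ are nonzero and pairwise non-proportional. Let $\mathrm{rk}$ be their rank function and $r$ their total rank. The span $F$ of the lines has dimension $m+r$.

Let $S=\{i:X(x_i)=0\}$. Outside an event of probability at most $m\lambda^{-7}$, we have $X(y_i)=0$ for all $i\in S$. In that case $X|_D$ leaves at most $q^{r-\mathrm{rk}\,S}$ possibilities for $X|_F$. Since $\mathrm{Ent}(D)\le mh+o(1)$,
$$\mathrm{Ent}(F)\le mh+\lambda(r-\mathbb E\,\mathrm{rk}\,S)+\ln2+o(1).$$
Let $S'$ contain each index independently with probability $a$. By (11), replacing $S$ with $S'$ changes this bound by $\lambda m\cdot O(\lambda^{-5/2})=o(1)$. Put $\xi=\mathbb E\,\mathrm{rk}\,S'-ar$. Lemma 4(a) now gives
$$h\ge\psi(F)\ge r(h-\delta\lambda)+\xi\lambda-1.\tag{13}$$

Fix a basis $B$ for $\mathrm{rk}$. Then $\xi=\mathbb E[\mathrm{rk}\,S'-|S'\cap B|]\ge0$. So (13) implies
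$$r\le\delta\lambda/H(\delta)+O(1)\qquad\text{and}\qquad\xi\le\delta+o(1).$$

It remains to bound $M=m-r$, which we may assume is positive. Let $T$ count the indices outside $B$ that are not spanned by $S'\cap B$. Each index outside $B$ uses at least two basis elements, so $\mathbb ET\ge(1-a^2)M$. Given $S'\cap B$, at least one of these $T$ indices belongs to $S'$ with probability $1-\delta^T\ge(T/M)(1-\delta^M)$. Hence
$$\xi\ge(1-a^2)(1-\delta^M)=\delta(1+a)(1-\delta^M).$$
Together with $\xi\le\delta+o(1)$, this forces $M=O(1)$ and proves (12).

Each line carries deficit at most $\delta$, by Lemma 4(c). Adding the contributions from Steps 2, 4 and 5 proves Proposition 7. ∎

**Proof of Theorem 1(a).** Take
$$\delta=p+\min\Bigl\{\frac{(1-1/\lambda)\varepsilon}{h_q'(p)},\ \frac{1-p}2\Bigr\}.$$
By concavity, $h_q(\delta)<1-R$. Since $h_q'(p)=1+O(1/\lambda)$, we have $1/(\delta-p)\le(1+O(1/\lambda))/\varepsilon+O(1)$. Also $\delta^2/H(\delta)=c_p+O(\delta-p)$. Now apply Lemma 3 and Proposition 7. ∎

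## 5. A bound for all radii

In this section implied constants are absolute. Put $g=\lceil100\lambda\rceil$.

**Proposition 8.** If $qa\ge g^{18}$, then $K(\delta)=O\bigl(g^{10}h/(a\beta)\bigr)$.

*Proof.* Peel $\Gamma=\Lambda$ with
$$A=g^{10},\qquad f(k)=g^{-5}(k-3/2)+(1-g^{-5})\max\{k-g,0\}.$$
Put $\sigma_0=a/g$. From $\beta\le\kappa+\lambda$ and $\kappa\ge a/2$, we get $\sigma_0\le\kappa/(3\beta)$.

**Claim.** If $r_i\ge3$, then $a\le1/2$ and $N_i\le18g^4\gamma_i/a^2$.

Write $P=P_i$, $N=N_i$, $r=r_i$ and $d=r-1$. Set $\sigma=\max\{\sigma_0,1/(dg^3)\}$, which is at most $1/100$. We check the assumptions of Lemma 6 in two cases.

* *Case $r\le2g$.* Take $j=2$ and $b=1/2$. Assumption 1 holds because $P$ is balanced and $f(k)/(k-3/2)$ is nondecreasing. Assumption 2 holds because $N\ge Af(3)\ge g^5$ and $\sigma\ge1/(2g^4)$. Assumption 3 follows from $(2/\sigma)^2\le16g^8\le(qa)^{0.495}\le e^{0.495\beta}$.

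* *Case $r>2g$.* Take $j=g$ and $b=f(g)\le g^{-4}$. Then $f(k)=k-g+b$ for $k\ge g$, which gives assumption 1. Assumption 2 follows from $f(g)/f(r)\le2/(rg^4)\le\sigma/2$. Assumption 3 follows from $a^{g-2}(2/\sigma)^g\le q^2(2g)^g\le(qa)^{(g-2)/2}$.

The lemma gives $\sigma>\sigma_0$. So $\sigma=1/(dg^3)$ and $a\le1/2$. By (6), $\mathbb E\min\{s,\sigma\}\ge\sigma_0$, and therefore
$$\int_{\sigma_0/2}^{\sigma}\Pr[s\ge\tau]\,d\tau\ge\sigma_0/2.$$
Since $\int_{\sigma_0/2}^\sigma d\tau/\tau\le\lambda$, there is $\tau\in[\sigma_0/2,\sigma]$ such that $\pi=\Pr[s\ge\tau]$ satisfies
$$\pi\tau\ge a/g^2,\qquad\text{and hence}\qquad\pi\ge adg\ge100\,d\rho.\tag{14}$$

Applying (3) to an indicator gives $\nu(B)\le\mathrm{KL}(\nu\|\nu')+2\nu'(B)$ for any event $B$. We use this twice.

First compare $X|_{V\cap\,\mathrm{span}P}$ with a uniform functional. The divergence is at most $d\rho$. Let $B$ be the event that one of the $q$ extensions $\chi$ to $\mathrm{span}\,P$ has $s(\chi)\ge\tau$. For uniform $\chi$, the values at distinct points are pairwise independent. As $\tau\ge2/q$, Chebyshev's inequality and a union bound give $\nu'(B)\le4/(N\tau^2)$. Thus $\pi\le d\rho+8/(N\tau^2)$, and (14) gives
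$$N\le\frac9{\pi\tau^2}\le\frac{9g^4\pi}{a^2}.$$

Next compare $X|_{G_i}$ with a uniformly random extension of $X|_{G_{i-1}}$. The divergence is $\gamma_i+\rho\dim(G_i/G_{i-1})\le\gamma_i+2d\rho$. Since $P$ avoids $G_{i-1}$, the mean of $s$ under the random extension is $1/q$. Markov's inequality gives
$$\pi\le\gamma_i+2d\rho+\frac2{q\tau}.$$
By (14) and $qa\ge g^{18}$, this implies $\pi\le2\gamma_i$. The claim follows.

Now fix a level $\Delta$. The configuration is also $(\delta-\Delta/2)$-spread, and the points of $\Gamma_\Delta$ still have positive deficit for this parameter. Once $\Gamma_\Delta$ is given, the sets $P_i$ do not depend on $\delta$. We may therefore apply the claim and the bound $\sum_i\gamma_i\le\lambda$ with $\delta-\Delta/2$ in place of $\delta$. This gives
$$\sum_{r_i\ge3}N_i\le\frac{18g^4\lambda}{(a+\Delta/2)^2}.$$
The integral over $\Delta$ is $O(g^5/a)$. Such steps occur only if $\delta\ge1/2$, in which case $h/\beta\ge1/2$. So the integral is $O(g^5h/(a\beta))$.

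Steps with $r_i=2$ have $N_i\le\min\{q,\delta/\Delta\}$, by Lemma 4(c). By Lemma 5, their contribution to $\int\sum_iN_i\,d\Delta$ is at most
$$\frac2\kappa\int_0^\delta\min\Bigl\{q,\frac\delta\Delta\Bigr\}\ln\frac{eq}\Delta\,d\Delta=O\Bigl(\frac{\lambda\delta\ln(q/\delta)}\kappa\Bigr)=O\Bigl(\frac{g^2h}{a\beta}\Bigr).$$
Finally, $k/f(k)\le4g^5$, so (5) proves the proposition. ∎

**Proof of Theorem 2.** If $1-p<2g^{18}/q$, the theorem follows from (1).

Otherwise define $\delta_*<1-1/q$ by $h_q(\delta_*)=h_q(p)+\varepsilon$, and put $\delta=(p+\delta_*)/2$. Then $a\ge(1-p)/2$, so Proposition 8 applies. For $x\in[p,\delta]$ we have $\varphi'(x)\le\beta+\ln2+\ln(\delta/x)$, and the last term averages at most $1$ on this interval. Thus
$$\varepsilon\lambda\le2\int_p^\delta\varphi'(x)\,dx\le4\beta(\delta-p).$$
It follows that $K(\delta)/(\delta-p)=O\bigl(g^{10}h_q(\delta)/((1-p)\varepsilon)\bigr)$. Apply Lemma 3. ∎

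## 6. The lower bound

Fix $p$, and let $q$ be large and $\delta=p+O(1/q)$. Yuan and Zhu obtain (2) from lines through a common point. We use their distribution on a single line, but take independent copies, so that the lines are skew.

### The configuration

Put
$$m=\Bigl\lfloor\frac h{h-\delta\lambda}\Bigr\rfloor-1=\frac{p\lambda}{H(p)}+O_p(1).$$
For $M\ge0$, let $W$ have basis $x_1,y_1,\dots,x_m,y_m,z_1,\dots,z_M$. Let $V$ and $\mathcal A$ consist of the vectors whose $y$- and $z$-coefficients together sum to $0$ and $1$, respectively.

Choose all $X(x_i)$ and $X(z_j)$ independently from $\mu$. Set $X(y_i)=0$ if $X(x_i)=0$. Otherwise choose $X(y_i)$ uniformly and independently from $\mathbb F_q$.

**Lemma 9.** This configuration is $\delta$-spread.

*Proof.* Any $k$ independent linear forms in independent $\mu$-distributed variables have joint entropy at least $kh$. To see this, condition on all variables except $k$ pivots.

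Let $V_0=V\cap\mathrm{span}\{x_i,y_i\}$. For $U\subseteq V$, condition on all $X(x_i)$ and $X(y_i)$, and apply this observation to the $X(z_j)$. It gives $\psi(U)\le\psi(U\cap V_0)$. So it suffices to treat subspaces of $V_0$.

Entropy is submodular, so the sum of two maximizers of $\psi$ among subspaces of $V_0$ is again a maximizer. Hence there is a unique largest maximizer $U$. It is invariant under permutations of the indices and under each map $y_i\mapsto y_i+x_i$, since these preserve $V_0$ and the law of $X$.

Let $D=\mathrm{span}\{x_i\}$. If $U\subseteq D$, then $\psi(U)\le0$ by the first observation. Otherwise invariance gives $U\supsetneq D$, and there are two cases.

* Every vector of $U$ has all its $y$-coefficients equal. Then $U=D+\langle\sum_iy_i\rangle$, and for large $q$,
$$\mathrm{Ent}(U)=mh+(1-a^m)\lambda\ge(m+1)h.$$

* Some vector of $U$ has two unequal $y$-coefficients. Subtracting its image under a transposition shows that some $y_i-y_j$ with $i\neq j$ lies in $U$. So $U=V_0$. Given $X|_D$, the differences $X(y_i-y_j)$ determine all $X(y_i)$ unless every $X(x_i)$ is nonzero. In that event exactly one uniform symbol is lost. Thus $\mathrm{Ent}(V_0)=mh+(m\delta-\delta^m)\lambda$, and
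$$\psi(V_0)=m(h-\delta\lambda)-h+\delta^m\lambda\le-(h-\delta\lambda)+o(1)<0.$$

In every case the maximum of $\psi$ is at most $0$. ∎

### Realizing it in the code

We use the threshold theorem of [MRR+], in the form of [GLM+, Theorem 2.5], with the usual rounding of types. Let $\tau$ be a distribution on $\mathbb F_q^k$ and let $\eta>0$. Suppose that, for every linear map $B$, the image $B\tau$ has base-$q$ entropy at least $(1-R+\eta)\,\mathrm{rank}\,B$. Then, with probability $1-o(1)$, $\mathcal C$ contains the columns of a rank-$k$ matrix in $\mathbb F_q^{n\times k}$ whose row distribution is $\tau+o(1)$.

Suppose $h_q(\delta)>1-R$. By Lemma 9, the theorem applies to the law of $X|_V$. It gives an injective linear map $T:V\to\mathcal C$ whose coordinate functionals have asymptotically this empirical law. Split the coordinates of each type in the appropriate proportions to extend $T$ to a map $W\to\mathbb F_q^n$ whose empirical law tends to that of $X$.

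Take $T(y_1)$ as the center. The points $v\in\mathcal A$ give distinct codewords $T(y_1-v)$, at relative distance $\mathrm{wt}(v)+o(1)$ from the center. The $mq$ points $y_i+\alpha x_i$ have weight $\delta(1-1/q)$, and the $z_j$ have weight $\delta$. So these $N=mq+M$ points have average weight $\delta-m\delta/N$.

**Proof of Theorem 1(b,c).** Relate $\delta$ and $\varepsilon$ by
$$h_q(\delta)=h_q(p)+(1+1/\lambda)\varepsilon.$$
Then $h_q(\delta)>1-R$ and $\delta-p=(1+O_p(1/\lambda))\varepsilon$.

For (b), take $N=\lceil m\delta/(\delta-p)\rceil-1$. Since $\varepsilon\le p/(2q)$, we have $N\ge mq$. The average weight is strictly below $p$, and $N\ge(c_p\lambda-O_p(1))/\varepsilon$.

For (c), take $\delta=p(1+1/q)$ and $M=0$. Then $\varepsilon=(1+O_p(1/\lambda))\,p/q$. All $mq$ points have weight $p(1-q^{-2})<p$, and $mq\ge(c_p\lambda-O_p(1))/\varepsilon$. ∎

## References

* [AGG+] O. Alrabiah, Z. Guo, V. Guruswami, R. Li, Z. Zhang. Random Reed–Solomon codes achieve list-decoding capacity with linear-sized alphabets. arXiv:2304.09445.
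* [BCDZ] J. Brakensiek, Y. Chen, M. Dhar, Z. Zhang. Combinatorial bounds for list recovery via discrete Brascamp–Lieb inequalities. arXiv:2510.13775.
* [E] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.
* [F] H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20, 1992.
* [GLM+] V. Guruswami, R. Li, J. Mosheiff, N. Resch, S. Silas, M. Wootters. Bounds for list-decoding and list-recovery of random linear codes. arXiv:2004.13247.
* [GLS] V. Guruswami, S. Li, M. Singhal. Average-radius list-decodability of random linear codes. arXiv:2608.22663.
* [KM] Kumar and Mon, 2026. Cited as described in [YZ] and [S].
* [MRR+] J. Mosheiff, N. Resch, N. Ron-Zewi, S. Silas, M. Wootters. LDPC codes achieve list decoding capacity. FOCS 2020.
* [S] S. Silas. The list size of random linear and LDPC codes at capacity. arXiv:2609.06570.
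* [YZ] C. Yuan, R. Zhu. List size bounds for random linear codes: list decoding and average radius list decoding. arXiv:2609.01070.
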